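\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}

\title{Repeated Games with Limited Randomness\\ and No One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study efficient players who have only $r$ random coins for an $n$-round zero-sum game. With one-way functions they can hide the shortage. Without one-way functions, how much can an efficient opponent win from them? Hub\'a\v{c}ek, Naor and Ullman proved that the gain is non-negligible and left its size open. We give an answer that is optimal among relativizing proofs.
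\begin{itemize}
\item In Matching Pennies, with $\omega(\log n)\le r\le(1-\Omega(1))n$, an equilibrium with error $O(\sqrt{(\log n)/r})$ implies one-way functions.
\item Relative to an oracle, every circuit can be efficiently inverted on random inputs, and yet equilibria exist for every error of larger order. In particular, no relativizing proof derives one-way functions from equilibria with $n^\delta$ coins and vanishing error.
\item Every zero-sum game in which the player needs to randomize has such a sharp threshold for $r\le n^{2/3}$. It equals $((\log n)/r)^\alpha$, where $\alpha$ is found by linear programming. The exponents that occur are exactly $\frac12,\frac34,\frac78,\dots$ and $1$.
\item Relative to the same oracle, every finite game, with any number of players, has equilibria with $n^\delta$ coins and vanishing error.
\end{itemize}
\end{abstract}

\section{Introduction}
A player who enters $n$ rounds of Matching Pennies with $r$ random coins loses at least $1-r/n$ per round to an unbounded opponent. Budinich and Fortnow \cite{BF} proved this by letting the opponent track the seeds that are consistent with the play. They also showed that a pseudorandom generator removes the loss when the opponent is efficient. Conversely, equilibria with few coins and \emph{negligible} error imply one-way functions \cite{BF,HNU}.

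This converse says little about payoffs. It leaves room for a world without cryptography in which a player with $n^{0.01}$ coins loses only a vanishing amount per round. Hub\'a\v{c}ek, Naor and Ullman \cite{HNU} asked how much can be extracted efficiently when one-way functions do not exist, and in particular whether the constant gain of an unbounded opponent survives. They called this \emph{strong exploitation}.

The difficulty is a circularity. Without one-way functions we can sample a seed consistent with an efficiently generated history. But once the exploiter acts on her predictions, the history is generated by her own inverter, and her opponent reacts to it. Inverting this new process calls for a slower inverter, which changes the process again.

We determine how much this circularity costs. First we show that the exploiter can bias \emph{every} move towards her prediction, by any constant multiple of $\sqrt{(\log n)/r}$, while the play stays close to a process that can be sampled without her. A single inverter then serves for the entire game. Against $n^\delta$ coins her total gain exceeds $n^{1-\delta/2}$.

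Our main result is that this is the limit. We construct an oracle with no one-way functions, not even non-uniform or infinitely-often ones, where a player can hold all efficient opponents to any gain of larger order. He does so by using their computation against them. His moves come from a sequence of increasingly strong generators, and he can initially run only the first. A few of its outputs are truly random, but he does not know which. An opponent who predicts him well still wins only half of those rounds. Her record of wins therefore carries information that he could not have produced, and the oracle accepts it as a key to the next generator. Every efficient opponent either stops winning or unlocks a generator that is too strong for her.

We then find the threshold for every zero-sum game. It is $((\log n)/r)^\alpha$, where the exponent depends on how well the exploiter can conceal a profitable move inside an optimal mixed action. Generic games have $\alpha=1/2$, and the remaining games form an infinite hierarchy. Finally, we apply the same strategy to games with many players and arbitrary payoffs.

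The exploitation theorem holds in the standard model. Its converse is only an oracle result, and this is hard to avoid. If $\mathsf{NP}\subseteq\mathsf{P/poly}$ then consistent seeds can be sampled after every history \cite{JVV}, and strong exploitation holds. An unrelativized converse would thus have to prove $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ and also rule out one-way functions.

\subsubsection*{Related Work}
For unbounded players, Neyman and Okada \cite{NO} and Gossner and Vieille \cite{GV} determine the value of repeated zero-sum games with limited entropy. Arthaud \cite{Art} characterizes the games that have exact equilibria with sublinear entropy. For efficient players, the best earlier converse we know is the non-negligible advantage of \cite{HNU}, obtained from the learning algorithm of Naor and Rothblum \cite{NR}. Menuhin and Naor \cite{MN} meet the same circularity in card guessing and point back to the problem for repeated games. A passive observer does not face it, and can predict well in the absence of one-way functions (Impagliazzo and Levin \cite{ILe}, Hirahara and Nanashima \cite{HN}).

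Several of our tools have precedents. Counting wrong predictions by entropy follows \cite{NO,BF}. Berman, Haitner and Tentes \cite{BHT} compare an ideal attack with a samplable execution in their work on coin flipping. Wee \cite{Wee} builds oracles without one-way functions from a verification oracle and a powerful solver. Impagliazzo \cite{Imp} uses a solver that sees more of the oracle on longer queries. Our inverter relies on Occam's razor \cite{BEHW}, and we handle advice by the standard device of running one circuit on many independent instances. To our knowledge, the use of an opponent's wins as a key, the sharp threshold and the classification of games are new.

Section \ref{sec:def} fixes the model and defines the exponent. Section \ref{sec:info} contains the estimates that involve no computation. Section \ref{sec:eff} states the main theorem and proves the exploitation bound. Section \ref{sec:oracle} constructs the oracle, and Section \ref{sec:many} treats many players.

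\section{Background and Definitions}\label{sec:def}

\subsection{Game Theory Notation}
A zero-sum game $G$ has finite action sets $A$ for P1 (she) and $B$ for P2 (he). The payoff to P1 is a rational number $u(a,b)\in[-1,1]$, extended bilinearly. We normalize the value of $G$ to $0$. The game is played for $n$ rounds, past actions are public, and payoffs are averaged over rounds. Implicit constants may depend on $G$, and $\log$ is to base $2$.

An \emph{$r$-coin strategy} draws a uniform seed $s\in\{0,1\}^r$ and then acts as a function of $s$ and the history. It is \emph{efficient} if circuits of total size polynomial in $n$ compute it. It is \emph{uniform} if a polynomial time machine does so given $1^n$. All parameters that depend on $n$, such as $r$ and $\eps$, are assumed rational and computable in time polynomial in $n$.

\begin{definition}
An efficient strategy is \emph{$\eps$-optimal} if every efficient opponent has expected payoff at most $\eps$ against it, for all large $n$. A profile of efficient strategies is an \emph{$\eps$-Nash equilibrium} if every efficient deviation gains at most $\eps$, for all large $n$.
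\end{definition}

The opponent's number of coins is immaterial, since a circuit can have the best coins built in. Two $\eps$-optimal strategies form a $2\eps$-Nash equilibrium. Conversely, against any strategy some fixed sequence of actions earns at least $0$, so both strategies in an $\eps$-Nash equilibrium are $2\eps$-optimal.

We use strict complementarity \cite{GT}: a rational matrix game of value $0$ has rational optimal mixed actions $x,y$ with $u(a,y)<0$ for every $a$ outside the support of $x$. That support is then the set of all rows used by optimal mixed actions.

\begin{definition}[Exponent of a game]\label{def:exp}
Let $B_0=B$. Suppose that $B_j$ supports an optimal mixed action of P2, so that the game on $A\times B_j$ has value $0$. Take a strictly complementary optimal pair $x_j,y_j$ of that game, let $A_j$ be the support of $x_j$, and put
\[
B_{j+1}=\{b\in B_j: u(a,b)=0\text{ for all }a\in A_j\}.
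\]
If $B_{j+1}=B_j$, stop and set $\alpha=1$. If $B_{j+1}$ supports no optimal mixed action of P2, stop and set $J=j+1$ and $\alpha=1-2^{-J}$. Otherwise continue.
\end{definition}

If no entry equals the value, as in Matching Pennies, then $B_1$ is empty and $\alpha=1/2$. The game with rows $(0,0)$, $(\frac12,-1)$ and $(-1,\frac12)$ has $\alpha=1$. For the other exponents, give both players the actions $(i,\sigma)$ with $0\le i<J$ and $\sigma=\pm1$, and let
\[
u\big((i,\sigma),(j,\sigma')\big)=
\begin{cases}0&i<j,\\ \sigma\sigma'&i=j,\\ -1&i>j.\end{cases}
\]
Here $B_j$ consists of the columns of index at least $j$. Indeed, we can take $x_j$ uniform on the rows of index at most $j$ and $y_j$ uniform on the two columns of index $j$. So $\alpha=1-2^{-J}$. In none of these games does P2 have an optimal pure action.

\subsection{Complexity and Probability}
An efficiently computable family $f_n$ is \emph{one-way} if every polynomial size circuit family finds a preimage of $f_n(x)$, for uniform $x$, with probability $n^{-\omega(1)}$. The following theorem relativizes.

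\begin{theorem}[Impagliazzo and Luby \cite{IL}]\label{thm:IL}
Suppose one-way functions do not exist. For every efficiently computable family $f_n$ and every $c$ there is an efficient randomized $I_n$ such that, for infinitely many $n$ and uniform $x$, the pairs $(f_n(x),x)$ and $(f_n(x),I_n(f_n(x)))$ are within statistical distance $n^{-c}$.
\end{theorem}

We write $\chi^2(q'\|q)=\sum_a(q'(a)-q(a))^2/q(a)$, which is convex in $q'$. Chernoff's bound is most convenient for us in square root form.

\begin{lemma}\label{lem:chernoff}
(i) If $X$ is a sum of independent $\{0,1\}$ variables, then
$\Pr(|\sqrt X-\sqrt{\E X}|>\sqrt k)\le2e^{-k}$.

(ii) In each of at most $n$ steps, let an adversary choose $a\in A$, and then draw $z\in Z$ from a distribution $y$, independently of everything so far. Let $N(a)$ and $N(a,z)$ be the running counts. Except with probability $2n|A||Z|e^{-k}$, we have $|\sqrt{N(a,z)}-\sqrt{y(z)N(a)}|\le\sqrt k$ at all times and for all $a,z$.
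\end{lemma}

\begin{proof}
Let $\mu=\E X$. Chernoff's bound for either tail at $x$ is $e^{-(x\ln(x/\mu)-x+\mu)}$. Since $\ln(x/\mu)\ge2(1-\sqrt{\mu/x})$, this is at most $e^{-(\sqrt x-\sqrt\mu)^2}$, which gives (i). For (ii), prepare an independent list of $n$ samples from $y$ for each $a$, and use its next entry whenever $a$ is chosen. Apply (i) to each symbol and each prefix of each list.
\end{proof}

\section{Information Theoretic Bounds}\label{sec:info}
We first show that a little knowledge of P2's action, measured by a parameter $\kappa$, is worth about $\kappa^\alpha$ to P1.

Throughout, $\kappa$ is small. If $\alpha<1$, put $e_j=\kappa^{1-2^{-j}}$ for $0\le j\le J$. Then
\[
e_0=1,\qquad e_1=\sqrt\kappa,\qquad e_J=\kappa^\alpha,\qquad e_{j+1}^2=\kappa e_j,\qquad e_{j+1}\le e_j/2 .
\]
We take $\kappa$ to be an integer power of $2^{-2^J}$, which makes these numbers rational and costs only constant factors. If $B_J$ is nonempty, the game on $A\times B_J$ has positive value, and we let $x_J$ be a rational optimal mixed action of P1 in it. Otherwise let $x_J=x_0$.

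Fix a rational $g\in(0,1]$ that is at most every positive entry of $u$, every $-u(a,y_j)$ with $a\notin A_j$, and (if $\alpha<1$) every $u(x_J,b)$ with $b\in B_J$. A \emph{response rule} $q$ assigns a mixed action $q_b$ of P1 to each $b\in B$.

\begin{lemma}\label{lem:rule}
Suppose P2 has no optimal pure action. Let $\beta=1$ if $\alpha=1$, and $\beta=1/2$ otherwise. There is a response rule such that, for all $b,b'$,
\[
\chi^2(q_{b'}\|q_b)=O(\kappa),\qquad u(q_b,b)=\Omega(\kappa^\alpha),\qquad u(q_{b'},b)\ge-O(\kappa^\beta).
\]
\end{lemma}

\begin{proof}
Put $\gamma=g/4$, and let $\delta_a$ be the point mass at $a$. First let $\alpha=1$. Every column $b$ has a row $a(b)$ with $u(a(b),b)\ge g$. With $\nu$ uniform on $A$, take
\[
q_b=(1-\kappa)x_0+\kappa\big((1-\gamma)\delta_{a(b)}+\gamma\nu\big).
\]
Each coordinate is $\Omega(\kappa)$ and varies with $b$ by at most $\kappa$, which gives the first bound. Also $u(q_b,b)\ge\kappa g/2$ and $u(q_{b'},b)\ge-\kappa$.

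Now let $\alpha<1$. If $b\in B_j\setminus B_{j+1}$ with $j<J$, then $u(x_j,b)\ge0$ and column $b$ does not vanish on $A_j$. So some $a(b)\in A_j$ has $u(a(b),b)\ge g$. For such $b$ put $v_b=\gamma^je_{j+1}(\delta_{a(b)}-x_j)$, and for $b\in B_J$ put $v_b=0$. Define
\[
X=\sum_{i=0}^J\gamma^ie_ix_i,\qquad W=\sum_{i=0}^J\gamma^ie_i\in[1,2],\qquad q_b=\frac{X+v_b}{W}.
\]
We have $X+v_b\ge X/2$, so $q_b$ is a distribution. For $b\in B_j\setminus B_{j+1}$, the vector $v_b$ is supported on $A_j$, where $X(a)=\Omega(e_j)$. Hence $\sum_av_b(a)^2/X(a)=O(e_{j+1}^2/e_j)=O(\kappa)$, and the first bound follows. Every $q_b$ is within $O(e_1)$ of $x_0$, which gives the third.

For the second, let $b\in B_j\setminus B_{j+1}$. The terms $x_i$ with $i<j$ pay $0$ against $b$. The term $x_j$ has a nonnegative coefficient and pays at least $0$. Therefore
\[
W\,u(q_b,b)\ge g\gamma^je_{j+1}-\sum_{i>j}\gamma^ie_i\ge\tfrac g2\gamma^je_{j+1}=\Omega(e_J).
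\]
If $b\in B_J$, only $x_J$ contributes, and $W\,u(q_b,b)\ge g\gamma^Je_J$.
\end{proof}

The matching upper bound concerns individual plays.

\begin{definition}[Balanced play]
Let $y$ be a distribution with support $Z$. Consider a play of $n$ rounds in which P2 uses only actions in $Z$. Let $N(a,z)$ count the rounds with outcome $(a,z)$, and put $f(a|z)=N(a,z)/(ny(z))$. The play is \emph{$\kappa$-balanced for $y$} if
\[
\big|\sqrt{f(a|z)}-\sqrt{f(a|z')}\big|\le\sqrt\kappa\qquad\text{for all }a\in A\text{ and }z,z'\in Z.
\]
\end{definition}

In such a play, $x(a)=\min_zf(a|z)$ satisfies $x(a)\le\sum_zy(z)f(a|z)\le1$ and
\begin{equation}\label{eq:bal}
0\le f(a|z)-x(a)\le2\sqrt{\kappa x(a)}+\kappa .
\end{equation}

\begin{lemma}\label{lem:balanced}
P2 has a mixed action $y$ such that every play that is $\kappa$-balanced for $y$ pays P1 at most $O(\kappa^\alpha)$. The support of $y$ does not depend on $\kappa$. Its nonzero probabilities are $\Omega(1)$ if $\alpha\in\{\frac12,1\}$, and $\Omega(\sqrt\kappa)$ otherwise.
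\end{lemma}

\begin{proof}
The payoff is $\sum_a\sum_zy(z)f(a|z)u(a,z)$. We will take $y$ to be a mixture of the $y_j$. For each $y_j$ in the mixture, \eqref{eq:bal} gives
\[
\pi(a,j):=\sum_zy_j(z)f(a|z)u(a,z)\le x(a)u(a,y_j)+2\sqrt{\kappa x(a)}+\kappa .
\]
Recall that $u(a,y_j)\le0$ always, and that $u(a,y_j)\le-g$ for $a\notin A_j$.

If $\alpha=1$, take $y=y_j$, where $B_{j+1}=B_j$. Then $\pi(a,j)=0$ for $a\in A_j$. For the other rows, maximizing over $x(a)$ gives $\pi(a,j)\le\kappa/g+\kappa$.

If $\alpha<1$, take $y$ proportional to $\sum_{j<J}w_jy_j$, where $w_j=e_J/e_{j+1}$. These weights increase to $w_{J-1}=1$, and $w_0\ge\sqrt\kappa$. This proves the claims about probabilities. It remains to show that $\sum_jw_j\pi(a,j)\le O(e_J)$ for each row $a$.

Let $i$ be the least index with $a\in A_i$, or $i=J$ if there is none. The terms with $j>i$ vanish, because $B_j\subseteq B_{i+1}$. If $i=0$, the sum is at most $3w_0\sqrt\kappa=3e_J$. If $0<i<J$, it is at most
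\[
-gw_{i-1}x(a)+2Jw_i\sqrt{\kappa x(a)}+J\kappa\le\frac{J^2w_i^2\kappa}{gw_{i-1}}+J\kappa=\frac{J^2e_J}{g}+J\kappa .
\]
If $i=J$, it is at most $-gx(a)+2J\sqrt{\kappa x(a)}+J\kappa\le O(\kappa)$. Since $\kappa\le e_J$, we are done.
\end{proof}

We turn to the repeated game. Fix an $r$-coin strategy of P2 and a response rule $q$. Let $S(h)$ be the set of seeds consistent with a history $h$, and let $\mu_h(b)$ be the fraction of them that play $b$ next. We compare two distributions on histories.
\begin{itemize}
\item In the \emph{ideal play} $P$, P1 draws a guess $\hat b$ from $\mu_h$ and then plays according to $q_{\hat b}$. This is a legal strategy, but it may be inefficient.
\item In the \emph{planted play} $Q$, P1 is shown P2's current action $b$ and plays according to $q_b$. This is not a legal strategy, but it is easy to simulate.
\end{itemize}
In both cases the probability of $(s,h)$ is the same for all $s\in S(h)$. So in both, P2's next action given $h$ has law $\mu_h$.

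\begin{lemma}\label{lem:moment}
In the ideal play the expected number of wrong guesses is at most $r/2$. If $\chi^2(q_{b'}\|q_b)\le\lambda$ for all $b,b'$, then for every $t\le n$,
\[
\sum_{h\text{ of length }t}\frac{P(h)^2}{Q(h)}\le2^{\lambda r}.
\]
\end{lemma}

\begin{proof}
Write $h_t$ for the first $t$ rounds and $b_t$ for P2's action in round $t$. Along every possible history,
\begin{equation}\label{eq:tel}
\prod_{i\le t}\mu_{h_{i-1}}(b_i)=|S(h_t)|\,2^{-r}\ge2^{-r}.
\end{equation}
Taking logarithms and expectations gives $\sum_{t<n}\E_P\,H(\mu_{h_t})\le r$, where $H$ is entropy. Two independent samples from $\mu$ differ with probability at most $H(\mu)/2$. For a bit this is the standard inequality $H(p)\ge4p(1-p)$. The general case follows from the chain rule, by writing actions in binary and considering the first digit at which the samples differ. This proves the first claim.

Fix $h$, and put $\mu=\mu_h$ and $\bar q=\sum_b\mu(b)q_b$. By convexity,
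\[
1+\chi^2(\bar q\|q_b)\le1+\lambda(1-\mu(b))\le\mu(b)^{-\lambda}.
\]
The next outcome $(a,b)$ has probability $\mu(b)\bar q(a)$ under $P$ and $\mu(b)q_b(a)$ under $Q$. Moreover,
\[
\sum_{a,b}\mu(b)\bar q(a)\cdot\frac{\bar q(a)}{q_b(a)}\,\mu(b)^\lambda=\sum_b\mu(b)^{1+\lambda}\big(1+\chi^2(\bar q\|q_b)\big)\le1 .
\]
So $\frac{P(h_t)}{Q(h_t)}\big(|S(h_t)|2^{-r}\big)^\lambda$ is a supermartingale under $P$ that starts at $1$. The second claim now follows from \eqref{eq:tel}.
\end{proof}

\section{Computationally Efficient Players}\label{sec:eff}
A player with an optimal pure action needs no coins. Our main theorem covers all other games.

\begin{theorem}\label{thm:main}
Let $G$ be a zero-sum game with exponent $\alpha$ in which P2 has no optimal pure action. There is a constant $c_G\in(0,1)$ for which the following holds. Let $r=\omega(\log n)$, with $r\le c_Gn$ if $\alpha\in\{\frac12,1\}$ and $r\le n^{2/3}$ otherwise. Put
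\[
\theta=\Big(\frac{\log n}{r}\Big)^{\alpha}.
\]
\begin{enumerate}
\item[(a)] If one-way functions do not exist, then for every efficient $r$-coin strategy of P2 and every constant $K$, some efficient strategy of P1 earns at least $K\theta$ for infinitely many $n$. This also holds relative to every oracle.
\item[(b)] There is an oracle $\cO$, independent of $G$ and $r$, relative to which one-way functions do not exist and P2 has a uniform $\eps$-optimal $r$-coin strategy for every $\eps=\omega(\theta)$.
\end{enumerate}
For Matching Pennies, $c_G$ can be any constant below $1$.
\end{theorem}

Part (a) is proved in this section and part (b) in the next. Applying the theorem to both players gives the threshold for equilibria.

\begin{corollary}
Consider Matching Pennies with $r$ coins per player, where $\omega(\log n)\le r\le(1-\Omega(1))n$. An $O(\sqrt{(\log n)/r})$-Nash equilibrium implies one-way functions. Relative to $\cO$ there are no one-way functions, and there is an $\eps$-Nash equilibrium for every $\eps=\omega(\sqrt{(\log n)/r})$.
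\end{corollary}

The point of Lemma \ref{lem:moment} is that an inverter built for the planted play remains accurate on the ideal play.

\begin{lemma}\label{lem:exploit}
Suppose one-way functions do not exist. Let $q$ be a response rule computable in time polynomial in $n$. Assume that, for all $b,b'$,
\[
\chi^2(q_{b'}\|q_b)\le\lambda=O\Big(\frac{\log n}r\Big),\qquad u(q_b,b)\ge g_+,\qquad u(q_{b'},b)\ge-g_-,
\]
where $g_+,g_-\ge0$. Against any efficient $r$-coin strategy, some efficient strategy of P1 earns, for infinitely many $n$, at least
\[
g_+-(g_++g_-)\frac r{2n}-\frac1{n^2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moment}, the ideal play earns at least $g_+-(g_++g_-)r/(2n)$. We show how to imitate it.

Let $f_n$ take a seed, an index $t$ of $\lceil\log n\rceil$ bits, and coins for sampling from $q$. It outputs the first $\min(t,n)$ rounds of the planted play. Sampling from $q$ with polynomially many coins incurs an error of $2^{-n}$ per round. This does not alter $\mu_h$ and is absorbed in the bounds below.

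After a history $h$, P1 runs the inverter of Theorem \ref{thm:IL} on $h$. She lets $\hat b$ be the next action of the seed it returns, and plays according to $q_{\hat b}$. Let $\Delta(h)\le1$ be the statistical distance between the law of $\hat b$ and $\mu_h$. For any constant $c$ we can choose the inverter so that, for infinitely many $n$, we have $\E_Q\,\Delta(h_t)\le n^{-c}$ for all $t<n$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:moment},
\[
\E_P\,\Delta(h_t)\le\sqrt{2^{\lambda r}\,\E_Q\,\Delta(h_t)^2}\le\sqrt{2^{\lambda r}n^{-c}} .
\]
Since $2^{\lambda r}=n^{O(1)}$, a large $c$ makes this at most $n^{-4}$.

Couple the actual and ideal plays round by round until they first differ. They differ with probability at most $\sum_{t<n}\E_P\,\Delta(h_t)+n2^{-n}=O(n^{-3})$. So their expected payoffs are within $n^{-2}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
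Take the least allowed $\kappa\ge K'(\log n)/r$, where $K'$ is a large constant, and use the rule of Lemma \ref{lem:rule}. By Lemma \ref{lem:exploit}, P1 earns
\[
\Omega(\kappa^\alpha)-O(\kappa^\beta r/n)-n^{-2},
\]
with constants that depend only on $G$. If $\alpha\in\{\frac12,1\}$ then $\beta=\alpha$, and a small $c_G$ makes the second term at most half of the first. Otherwise $r/n\le r^{-1/2}\le\sqrt\kappa$, so the second term is $O(\kappa)=o(\kappa^\alpha)$. Also $n^{-2}=o(\kappa)$. Hence P1 earns $\Omega(\kappa^\alpha)$, which exceeds $K\theta$ if $K'$ is large.

In Matching Pennies, let $q_b$ play the winning reply to $b$ with probability $(1+\eta)/2$. Then $\lambda=4\eta^2/(1-\eta^2)$ and $g_+=g_-=\eta$, so P1 earns $\eta(1-r/n)-n^{-2}$. We may take $\eta$ to be as large as any constant multiple of $\theta$.
\end{proof}

The reduction is uniform, so part (a) also holds when strategies and inverters are all uniform. It also covers the measure of randomness in \cite{HNU}, which allows any number of coins provided that $\sum_tH(\mu_{h_t})\le r$ along every history. In that case use $\sum_b\mu(b)(1+\chi^2(\bar q\|q_b))\le1+\lambda H(\mu)/2\le2^{\lambda H(\mu)}$ in the proof of Lemma \ref{lem:moment}.

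\section{Playing Without One-Way Functions}\label{sec:oracle}
We draw an oracle at random and show that, with probability $1$, it has both properties in Theorem \ref{thm:main}(b).

\subsection{The Oracle}
A \emph{type} is a tuple $\tau=(n,r,D,p,y)$. Here $n\ge2$ and $1\le r,D\le n$ are integers, $y$ is a rational distribution on $Z=\{1,\dots,m\}$, and $p\in(0,1)$ is a rational number with $y(z)\ge p/m$ for all $z$. Put
\[
k=D\lceil\log n\rceil,\qquad p_z=\frac{p}{m\,y(z)}\le1 .
\]
For each type and each \emph{level} $d\in\{1,\dots,D\}$, draw the following tables. All choices are independent.
\begin{itemize}
\item Each $\ell\in\{0,1\}^k$ gets a \emph{template} in $(Z\cup\{*\})^n$. Each entry is a star with probability $p$, and is $z$ with probability $y(z)-p/m$.
\item Each seed $s\in\{0,1\}^r$ gets a uniform \emph{label} $\ell_d(s)\in\{0,1\}^k$ and a uniform \emph{filler} in $Z^n$.
\end{itemize}
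The \emph{stream} $X_d(s)\in Z^n$ is the template of $\ell_d(s)$, with each star replaced by the corresponding entry of the filler of $s$. Let $R_d(s)$ be the set of star positions. The entries of a single stream are independent with law $y$. Given that stream, positions belong to $R_d(s)$ independently, with probability $p_z$ where the stream shows $z$.

A \emph{certificate} for $s$ at level $d$ is a pair $(z,E)$, where $E$ is a set of positions at which $X_d(s)$ shows $z$, and
\begin{equation}\label{eq:cert}
\Big|\sqrt{|E\cap R_d(s)|}-\sqrt{p_z|E|}\Big|>\sqrt k .
\end{equation}
By Lemma \ref{lem:chernoff}, a pair chosen with knowledge of the stream alone is a certificate with probability at most $2e^{-k}$.

The oracle $\cO$ answers two kinds of queries.
\begin{itemize}
\item A \emph{stream query} is a tuple $(\tau,s,c_1,\dots,c_{d-1})$, with $1\le d\le D$ and $n$ written in unary. The answer is $X_d(s)$ if each $c_i$ is a certificate for $s$ at level $i$. Otherwise it is $\bot$.
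\item A \emph{solver query} is a pair $(M,1^N)$, where $M$ describes a deterministic machine and its input in at most $N$ bits. The machine is run for $2^N$ steps. It may read the level $d$ tables of any type for which $n^d\le N$, and has no other access to the oracle. The answer is the first $N$ bits of its output.
\end{itemize}
Circuit size counts wires. So a circuit of size $T$ makes at most $T$ queries, each of length at most $T$. For large $T$ there are at most $2^{T^2}$ such circuits. Returning answers one bit at a time turns $\cO$ into a language at polynomial cost.

\subsection{Inverting Every Circuit}
Fix a large size bound $T$. Call a type \emph{deep} if $n\le T$ and $n^D>T^{20}$. For a deep type, let $L$ be the least integer with $n^L>T$. Then $n^L\le T^2$ and $L<D$. The solver queries of a circuit of size $T$ cannot read level $L$.

A stream query \emph{opens} the pair $(\tau,s)$ if $\tau$ is deep, the query asks for a level beyond $L$, and its entry $c_L$ is a certificate for $s$ at level $L$. Advice can help a circuit open some pairs, but not many.

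\begin{lemma}\label{lem:open}
With probability $1$ over $\cO$, the following holds for all large $T$ and every circuit $C$ of size at most $T$. If $C$ is run on $T^8$ independent uniform inputs, then with probability at least $1-1/T$ it opens at most $2T^3$ distinct pairs in total.
\end{lemma}

\begin{proof}
Fix $C$ and the inputs. Condition on all tables except level $L$ of each deep type, and reveal these as the runs proceed. They affect only the stream queries that ask for level $L$ or beyond in a deep type. There are at most $T^9$ such queries, and each has $2^k\ge n^D>T^{20}$.

When a pair $(\tau,s)$ first occurs in such a query, reveal its label and then its stream at level $L$. Initially no pair is \emph{exposed}. Call a query \emph{lucky} in either of two cases:
\begin{enumerate}
\item the label just revealed equals that of an earlier pair of the same type;
\item the pair is not exposed and the query opens it.
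\end{enumerate}
At a lucky query, reveal the template of the label, and declare exposed all pairs of that type seen so far that carry it. This exposes at most two new pairs. Every opened pair is exposed, and the revealed information determines all answers.

Given the past, the first case has probability at most $T^92^{-k}$. For the second, an unexposed pair shares its template with no other pair seen so far. All that is known about its star set is its stream and the failure of at most $T^9$ proposed certificates. Given the stream, each proposal succeeds with probability at most $2e^{-k}$. So the next one succeeds with conditional probability at most $2e^{-k}/(1-2T^9e^{-k})\le4e^{-k}$.

Each query is therefore lucky with conditional probability at most $2T^{-11}$. The probability of $T^3$ or more lucky queries is at most $(T^9\cdot2T^{-11})^{T^3}\le2^{-T^3}$. Averaging over the inputs and using Markov's inequality, the conclusion fails for $C$ with probability at most $T2^{-T^3}$ over $\cO$. A union bound over $2^{T^2}$ circuits and the Borel--Cantelli lemma finish the proof.
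\end{proof}

\begin{lemma}\label{lem:invert}
There is a probabilistic polynomial time oracle algorithm with the following property, with probability $1$ over $\cO$. For all large $T$ and every circuit $C$ of size at most $T$, given $1^T$, $C$ and $C^{\cO}(x)$ for uniform $x$, it finds a preimage with probability at least $1-4/T$.
\end{lemma}

\begin{proof}
Call a table \emph{visible} if its level satisfies $n^d\le T^{20}$. The visible tables determine whether a query of $C$ opens a pair. If it does not, they also determine the answer.

A \emph{patch} $\Pi$ lists at most $2T^3$ pairs $(\tau,s)$ of length at most $T$, each with a proposed stream and star set at every level. It can be written in $O(T^5\log T)$ bits, so there are at most $2^{T^6}$ patches. Let $C_\Pi$ be the function computed by $C$ when opening queries are answered according to $\Pi$, with $\bot$ for unlisted pairs, and all other queries are answered correctly. It can be evaluated from the visible tables in time $2^{O(T)}$.

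The algorithm evaluates $C^{\cO}$ on $T^8$ random inputs. It then makes one solver query with $N=T^{20}$. The machine in this query finds the first patch $\Pi$ for which $C_\Pi$ agrees with all the samples. It returns a random preimage of the target under $C_\Pi$, using $2T$ random bits included in its input. This choice is within distance $2^{-T}$ of uniform. The machine has a description of length $O(T^9)$ and runs in time $2^{O(T^6)}$, so the query is long enough.

By Lemma \ref{lem:open}, except with probability $1/T$ the true data of the opened pairs form a patch that agrees with the samples. Except with probability $2^{T^6}(1-1/T)^{T^8}$, every patch that agrees with the samples has $C_\Pi=C^{\cO}$ on at least a $1-1/T$ fraction of all inputs.

Fix such a patch; it was chosen independently of $x$. If $x'$ is a uniform preimage of $C_\Pi(x)$ under $C_\Pi$, then $x'$ is itself uniformly distributed. So with probability at least $1-2/T$, the functions $C_\Pi$ and $C^{\cO}$ agree at both $x$ and $x'$. In that event the target is $C_\Pi(x)$, and $C^{\cO}(x')=C^{\cO}(x)$. The errors sum to at most $4/T$.
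\end{proof}

This rules out one-way functions relative to $\cO$, even if they may be non-uniform and need only be hard for infinitely many lengths.

\subsection{Using the Opponent's Wins}

\begin{lemma}\label{lem:strategy}
With probability $1$ over $\cO$, the following holds. Let $A$ and $Z$ be finite sets. Let $r\le n$, $\kappa\le1$ and a distribution $y$ on $Z$ be computable in time polynomial in $n$, with
\[
\kappa=\omega\Big(\frac{\log n}r\Big)\qquad\text{and}\qquad\min_zy(z)=\Omega(r/n).
\]
Then P2 has a uniform $r$-coin strategy with actions in $Z$ such that, against every efficient opponent with actions in $A$ and for all large $n$, the play is $\kappa$-balanced for $y$ with probability at least $1-3/n$.
\end{lemma}

\begin{proof}
There are countably many choices of the parameters, so we may fix one. Let $m=|Z|$ and
\[
D=\Big\lfloor\Big(\frac{\kappa r}{200m^2\lceil\log n\rceil}\Big)^{1/3}\Big\rfloor,\qquad p=\frac r{8mDn}.
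\]
Since $D\to\infty$, the tuple $\tau=(n,r,D,p,y)$ is a type for large $n$, and $2^{-k}=n^{-\omega(1)}$. The choice of $D$ gives
\begin{equation}\label{eq:par}
200m^2D^2k\le\kappa r,\qquad\text{and hence}\qquad Dk\le r/4,\quad pn\ge25k .
\end{equation}

\emph{The strategy.} P2 draws a seed $s$ and starts at level $1$. When he is at level $d$ in round $t$, he plays entry $t$ of $X_d(s)$. For each $(a,z)$ he keeps the set $E_{a,z}$ of rounds played at the current level with outcome $(a,z)$. If $d<D$, then after each round he submits each pair $(z,E_{a,z})$ in a stream query, following the $d-1$ certificates he already holds. As soon as one is accepted, he keeps it and moves to level $d+1$. This takes polynomial time and uses no coins other than $s$.

Let $N_d(a,z)$ be the final number of rounds at level $d$ with outcome $(a,z)$. We will show that, with probability at least $1-3/n$,
\begin{equation}\label{eq:level}
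\Big|\sqrt{p_zN_d(a,z)}-\sqrt{p_{z'}N_d(a,z')}\Big|\le5\sqrt k\qquad\text{for all }d,a,z,z'.
\end{equation}
This suffices. Indeed, $\sum_dp_zN_d(a,z)=(pn/m)f(a|z)$, so the triangle inequality in $\mathbb R^D$ and \eqref{eq:par} give
\[
\Big|\sqrt{f(a|z)}-\sqrt{f(a|z')}\Big|^2\le\frac{25Dkm}{pn}=\frac{200m^2D^2k}{r}\le\kappa .
\]

\emph{Step 1: replacing the seed by fresh labels and fillers.} For a fixed oracle, P2's behavior depends on $s$ only through $V(s)=(\ell_d(s),X_d(s))_{d\le D}$. Let $V^*$ be formed in the same way from the oracle's templates, but with fresh uniform labels and fillers.

Apply Lemma \ref{lem:chernoff}(i) with $4k$ in place of $k$. Except with probability $2D2^ke^{-4k}$, every template of $\tau$ has at most $(\sqrt{pn}+2\sqrt k)^2\le2pn$ stars. For such templates, $V^*$ takes at most $(2^km^{2pn})^D\le2^{r/2}$ values. Given the templates, the $2^r$ vectors $V(s)$ are independent samples of $V^*$. By Cauchy--Schwarz, the expected statistical distance between their empirical distribution and the law of $V^*$ is at most $\sqrt{2^{r/2}/2^r}=2^{-r/4}$.

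Since $r=\omega(\log n)$, Markov's inequality and Borel--Cantelli show that almost surely this distance is at most $1/n$ for all large $n$. At a cost of $1/n$ in probability, we may therefore let P2 play from $V^*$. We do so from now on.

\emph{Step 2: the levels $d<D$.} This step holds for every oracle and every opponent. Fix P2's labels. His current level depends only on these labels and the past play. So whenever he plays a star position, his action is uniform on $Z$ and independent of the past and of the opponent's current action.

Let $N_d^*(a,z)$ and $N_d^*(a)$ be the running counts over the star positions played at level $d$. By Lemma \ref{lem:chernoff}(ii), except with probability $2Dn|A|me^{-k}\le1/n$, we have at all times and for all $d<D$, $a$ and $z$,
\[
\Big|\sqrt{N^*_d(a,z)}-\sqrt{N^*_d(a)/m}\Big|\le\sqrt k .
\]
Consider the moment just before the last round played at level $d$. No pair $(z,E_{a,z})$ is a certificate then, so \eqref{eq:cert} gives
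\[
\Big|\sqrt{N^*_d(a,z)}-\sqrt{p_z|E_{a,z}|}\Big|\le\sqrt k .
\]
For each $a$, the numbers $\sqrt{p_z|E_{a,z}|}$ are thus within $4\sqrt k$ of one another. The last round raises one of them by at most $1$. This proves \eqref{eq:level} at level $d$. For a level that is never reached it is trivial.

\emph{Step 3: the last level.} Fix an integer $c$ and a deterministic opponent of size at most $T=n^c$. For large $n$ we have $D>c$, so her solver queries cannot read level $D$ of $\tau$. Say that a play \emph{fails} if \eqref{eq:level} is violated at level $D$. Let $\varphi(\cO)$ be the probability of failure.

Suppose first that P2's last stream is replaced by a sample from $y^n$ that is independent of everything else. Put $N_D(a)=\sum_zN_D(a,z)$. By Lemma \ref{lem:chernoff}(ii), except with probability $2n|A|me^{-k}$, each $\sqrt{N_D(a,z)}$ is within $\sqrt k$ of $\sqrt{y(z)N_D(a)}$. Multiplying by $\sqrt{p_z}\le1$, each $\sqrt{p_zN_D(a,z)}$ is within $\sqrt k$ of $\sqrt{pN_D(a)/m}$. In that event the play does not fail.

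Now $\E\,\varphi(\cO)^{T^3}$ is the probability that $T^3$ independent plays with one random oracle all fail. Condition on all tables except the level $D$ templates of $\tau$, and reveal those as they are needed. Each stream query of the opponent needs at most one. After each play, reveal P2's template as well. In total, at most $T^3(T+1)$ templates are revealed.

Given the earlier plays, couple the next play with one in which the last stream is replaced as above. The two are identical unless P2's last label names a template that was revealed earlier or that the opponent reads during this play. In the modified play this label is uniform and independent of all those templates' names. So the conditional probability of failure is at most
\[
T^3(T+1)2^{-k}+2n|A|me^{-k}\le\frac1{2n}
\]
for large $n$. Hence $\E\,\varphi(\cO)^{T^3}\le(2n)^{-T^3}$, and $\Pr(\varphi(\cO)>1/n)\le2^{-T^3}$.

Take a union bound over the $2^{T^2}$ opponents, and apply Borel--Cantelli for each $c$. Almost surely, for every $c$ and all large $n$, every deterministic opponent of size $n^c$ has $\varphi(\cO)\le1/n$. Averaging over coins extends this to randomized opponents. The three steps together lose probability at most $3/n$.
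\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Fix an oracle that satisfies Lemmas \ref{lem:invert} and \ref{lem:strategy}. By the first, there are no one-way functions relative to it.

Given $\eps=\omega(\theta)$, choose $\kappa$ within a constant factor of the geometric mean of $(\log n)/r$ and $\min(1,\eps^{1/\alpha})$. Then $\kappa\to0$, $\kappa=\omega((\log n)/r)$ and $\kappa^\alpha=o(\eps)$. Take $y$ from Lemma \ref{lem:balanced}. Its nonzero probabilities are $\Omega(r/n)$: either they are $\Omega(1)$, or $r\le n^{2/3}$ and $\sqrt\kappa\ge r^{-1/2}\ge r/n$. So Lemma \ref{lem:strategy} applies. Its strategy holds every efficient opponent to $O(\kappa^\alpha)+3/n=o(\eps)$.
\end{proof}

\section{Many Players}\label{sec:many}
Lemma \ref{lem:strategy} does not mention payoffs, and its opponent may be a group of players. It therefore applies to arbitrary games.

\begin{theorem}
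Relative to $\cO$, let $G$ be a finite game with rational payoffs and any number of players. If $\omega(\log n)\le r\le n$ and $\eps=\omega(\sqrt{(\log n)/r})$, then the $n$-round game has an $\eps$-Nash equilibrium in uniform $r$-coin strategies.
\end{theorem}

\begin{proof}
The Nash equilibria of $G$ form a nonempty semialgebraic set defined over the rationals. So one of them, $(y^i)_i$, has algebraic probabilities. We can approximate each $y^i$ within $1/n$ in polynomial time, keeping its support. Choose $\kappa\le1$ with $\kappa=\omega((\log n)/r)$ and $\sqrt\kappa=o(\eps)$. Each player runs the strategy of Lemma \ref{lem:strategy} for his approximation, treating the other players' joint action as the opponent's action.

Let player $i$ use any efficient strategy. For each $j\ne i$, the players other than $j$ together form an efficient opponent. So with probability $1-O(1/n)$, the play is balanced for every $j\ne i$. By \eqref{eq:bal}, the empirical distribution of action profiles is then within $O(\sqrt\kappa)$ of the product of $y^j$ and its own marginal on the other players. Taking marginals does not increase statistical distance, so we can apply this to each $j\ne i$ in turn. The empirical distribution is thus within $O(\sqrt\kappa)$ of the product of all the $y^j$, $j\ne i$, and player $i$'s empirical mixed action.

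Player $i$ therefore earns at most his stage equilibrium payoff plus $O(\sqrt\kappa)$. If he conforms, his empirical mixed action is also within $O(\sqrt\kappa)$ of $y^i$ with probability $1-3/n$, and he earns at least that payoff minus $O(\sqrt\kappa)$.
\end{proof}

\section{Conclusions}
Whether equilibria with few coins imply cryptography depends on their accuracy. Up to an error of order $((\log n)/r)^\alpha$ they imply one-way functions. For any error of larger order they can exist, relative to an oracle, with no one-way functions at all. Strong exploitation thus has no relativizing proof. Three questions remain.
\begin{itemize}
\item Does strong exploitation follow from the stronger hypothesis that $\mathsf{NP}$ is easy on average?
\item Can the strategy of Section \ref{sec:oracle} be based on a natural assumption that is not known to imply one-way functions?
\item What is the threshold for games with $\frac12<\alpha<1$ when $r>n^{2/3}$?
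\end{itemize}

\end{document}
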